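\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Id}{\mathbb{I}}

\title{A Direct Proof of the Bispectrality\\
of the Complementary Bannai--Ito Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Genest, Vinet and Zhedanov stating that the
complementary Bannai--Ito (CBI) polynomials diagonalize a one-parameter family of second order
Dunkl shift operators. The eigenvalue equation is deduced from the three-term recurrence relation
by induction on the degree. The inductive step rests on one identity for the operator and one for
the recurrence coefficients, and both are verified in full. No limit, hypergeometric series,
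orthogonality relation or property of the Askey--Wilson or Wilson polynomials is used.

\medskip\noindent
\emph{Key words:} complementary Bannai--Ito polynomials; Dunkl shift operators; bispectrality

\noindent
\emph{Mathematics Subject Classification:} 33C45; 33C47; 39A70
\end{abstract}

\section{Introduction}

A family of orthogonal polynomials is called bispectral when its recurrence relation in the degree,
\begin{gather*}
x\mathcal{P}_m(x)=\mathcal{P}_{m+1}(x)+b_m\mathcal{P}_m(x)+c_m\mathcal{P}_{m-1}(x),
\end{gather*}
is accompanied by an eigenvalue equation in the variable,
\begin{gather*}
\mathcal{L}\mathcal{P}_m(x)=\lambda_m\mathcal{P}_m(x).
\end{gather*}
In the Askey scheme~\cite{KLS}, $\mathcal{L}$ is a differential or a difference operator. For the
families that arise from $q$-polynomials as $q\to-1$, it also involves the reflection $x\mapsto-x$,
and one speaks of an operator of Dunkl type.

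The Bannai--Ito (BI) polynomials~\cite{BI} are the best known of these families. Tsujimoto, Vinet
and Zhedanov~\cite{TVZ} found their operator, which is of first order in the shifts. They also
introduced the complementary Bannai--Ito (CBI) polynomials as Christoffel transforms of the BI
polynomials. Genest, Vinet and Zhedanov~\cite{GVZ} then proved that the CBI polynomials are
eigenfunctions of a family $\cD_\alpha$ of second order Dunkl shift operators. The eigenvalue
equations of later families have been derived from this result~\cite{PVZ1,PVZ2}.

The proof in~\cite{GVZ} starts from the Askey--Wilson polynomials, which tend to the CBI
polynomials under a suitable parametrization. Their $q$-difference equation has no limit in this
regime. One must therefore square the Askey--Wilson operator, find a quadratic combination in which
the divergences cancel, and compute its limit. We know of no other published proof. A second route
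is suggested by the expression of the CBI polynomials through two families of Wilson
polynomials~\cite{TVZ,GVZ}, recently revisited in~\cite{Castillo,CG}. One can split $\cD_\alpha$
into two Wilson operators, much as operators are split in~\cite{TdS}, and quote the recurrence
relation and the difference equation of the Wilson polynomials. This moves the difficulty into the
quoted results, since half of the theorem is precisely that difference equation.

In this paper, the eigenvalue equation is obtained from the recurrence relation alone. We show that
for $f$ in one of two ``parity'' classes, $\cD_0(x^2f)$ is determined by $\cD_0(xf)$, $\cD_0f$
and~$f$. The eigenvalue equation thus propagates from degrees $m$ and $m+1$ to degree $m+2$, provided
that two consecutive recurrence coefficients satisfy a linear relation. That relation is the formula
for a divided difference of a quartic polynomial. The argument quotes no result, and it requires
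neither distinct eigenvalues nor nonzero recurrence coefficients.

The idea of tying an eigenvalue equation to a recurrence relation through repeated commutators is
not ours. It underlies the ad-conditions of Duistermaat and Gr\"unbaum~\cite{DG}, extended to Dunkl
operators in~\cite{BGZ}, and Zhedanov's quadratic algebras~\cite{Zhedanov,GLZ}. It was used
in~\cite{TVZ} to compute the BI recurrence coefficients from the BI operator. Our operator identity
is equivalent to one of the relations of the CBI algebra, which is stated in~\cite[Section~5]{GVZ},
after the theorem, as the outcome of a direct computation. The contribution of this paper is a short
proof of that relation and the observation that it is enough to yield the theorem.

The outline is as follows. Section~\ref{sec2} recalls the CBI polynomials and derives their
recurrence relation. Section~\ref{sec3} introduces $\cD_\alpha$ and establishes the operator
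identity. Section~\ref{sec4} contains the relation between the recurrence coefficients, the
induction and the theorem. We close with remarks on the CBI algebra and the Wilson polynomials.

\section{CBI polynomials}\label{sec2}

In this section we obtain the two facts about the CBI polynomials that will be needed: their
recurrence relation and their behavior under reflection. Both are known~\cite{TVZ,GVZ}, and the
derivation is included for completeness.

Let $\rho_1$, $\rho_2$, $r_1$, $r_2$ be complex parameters and let $g=\rho_1+\rho_2-r_1-r_2$. We
suppose that $g$ is not a negative integer, so that the polynomials exist in all degrees; the
remaining case is treated after Theorem~\ref{thm}. We shall write
\begin{gather*}
a=\rho_2,\qquad b=\rho_1+1,\qquad c=\tfrac12-r_1,\qquad d=\tfrac12-r_2,\qquad
p(x)=(x+b)(x+c)(x+d),
\end{gather*}
so that $a+b+c+d=g+2$. The monic BI polynomials are defined by $B_{-1}=0$, $B_0=1$ and
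\begin{gather}\label{BI}
B_{m+1}+(\rho_1-A_m-C_m)B_m+A_{m-1}C_mB_{m-1}=xB_m,
\end{gather}
where $C_0=0$ and
\begin{alignat*}{2}
A_{2n}&=\frac{(n+b+c-1)(n+b+d-1)}{2n+g+1},\qquad&
A_{2n+1}&=\frac{(n+g+1)(n+a+b)}{2n+g+2},\\
C_{2n}&=-\frac{n(n+c+d-1)}{2n+g},&
C_{2n+1}&=-\frac{(n+a+c)(n+a+d)}{2n+g+1}.
\end{alignat*}
The monic CBI polynomials $I_m(x)$ are defined by $I_{-1}=0$ and
\begin{gather}\label{def}
(x-\rho_1)I_m=B_{m+1}-A_mB_m .
\end{gather}
In terms of them, \eqref{BI} reads $B_m=I_m-C_mI_{m-1}$. Inserting this in~\eqref{def} gives
\begin{gather*}
(x-\rho_1+A_m+C_{m+1})I_m=I_{m+1}+A_mC_mI_{m-1}.
\end{gather*}
Here $A_m+C_{m+1}=\rho_1-(-1)^ma$, because
\begin{align*}
(n+b+c-1)(n+b+d-1)-(n+a+c)(n+a+d)&=(b-1-a)(2n+g+1),\\
(n+g+1)(n+a+b)-(n+1)(n+c+d)&=(b-1+a)(2n+g+2).
\end{align*}
The products $\tau_m=A_mC_m$ are all expressed through the quartic
\begin{gather*}
F(t)=(t+g+1)\,p(t+a),
\end{gather*}
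since $F(-n-g-1)=n(n+c+d-1)(n+b+d-1)(n+b+c-1)$.

Finally, let $V_+$ be the space of even polynomials and let $V_-=(x-a)V_+$. For $\epsilon=\pm1$,
multiplication by $x-\epsilon a$ maps $V_\epsilon$ into $V_{-\epsilon}$. We record the outcome.

\begin{proposition}\label{prop1}
The CBI polynomials satisfy $I_0=1$ and
\begin{gather}\label{rec}
\big(x-(-1)^ma\big)I_m=I_{m+1}+\tau_mI_{m-1},
\end{gather}
where $\tau_0=0$ and
\begin{gather}\label{tau}
\tau_{2n}=-\frac{F(-n-g-1)}{(2n+g)(2n+g+1)},\qquad
\tau_{2n+1}=-\frac{F(n)}{(2n+g+1)(2n+g+2)}.
\end{gather}
Moreover, $I_m\in V_\epsilon$ with $\epsilon=(-1)^m$.
\end{proposition}

\begin{proof}
The recurrence relation was obtained above, and the last assertion follows from it by induction.
\end{proof}

\section{The Dunkl shift operator}\label{sec3}

In this section we introduce the operators $\cD_\alpha$ and find how $\cD_0$ commutes with
multiplication by~$x$. All identities are identities between rational functions of~$x$.

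Let $T^\pm f(x)=f(x\pm1)$ and $Rf(x)=f(-x)$, so that $T^+Rf(x)=f(-x-1)$. For
$\alpha\in\mathbb{C}$, the operator of~\cite{GVZ} is
\begin{gather}\label{Dalpha}
\cD_\alpha=\cD_0+\alpha\,\cU,\qquad
\cD_0=AT^++BT^-+CR+DT^+R-S\,\Id,\qquad
\cU=\frac{x-\rho_2}{2x}(\Id-R),
\end{gather}
where $S=A+B+C+D$ and
\begin{align*}
A&=\frac{(x+\rho_1+1)(x+\rho_2+1)(2x-2r_1+1)(2x-2r_2+1)}{8(x+1)(2x+1)},\\
B&=\frac{(x-\rho_2)(x-\rho_1-1)(2x+2r_1-1)(2x+2r_2-1)}{8x(2x-1)},\\
C&=\frac{(x-\rho_2)(4x^2+\omega)}{8x}
-\frac{(x-\rho_2)(x+\rho_1+1)(2x-2r_1+1)(2x-2r_2+1)}{8x(2x+1)}-B,\\
D&=\frac{\rho_2(x+\rho_1+1)(2x-2r_1+1)(2x-2r_2+1)}{8x(x+1)(2x+1)},\\
\omega&=4\rho_1-4(r_1+r_2)\rho_1+4r_1r_2-6(r_1+r_2)+5.
\end{align*}

These coefficients become simple once it is noticed that $\omega=4(bc+bd+cd)$. Put
\begin{gather*}
u(x)=x^2+\frac{\omega}{4},\qquad w(x)=2p(x)-(2x+1)u(x),\qquad
h(x)=\frac{p(x)}{2x+1}=\frac{u}{2}+\frac{w}{2(2x+1)}.
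\end{gather*}
Since $xu(x)$ is the odd part of $p(x)$, the polynomial $w$ is even. Hence
\begin{gather}\label{hpm}
h(x)+h(-x)=u-\frac{w}{4x^2-1},\qquad h(x)-h(-x)=\frac{2xw}{4x^2-1},
\end{gather}
and the coefficients take the form
\begin{gather}\label{ABCD}
A=\frac{x+a+1}{2(x+1)}\,h(x),\quad
D=\frac{a}{2x(x+1)}\,h(x),\quad
B=\frac{x-a}{2x}\,h(-x),\quad
C=\frac{x-a}{2x}\,\frac{w}{4x^2-1}.
\end{gather}
Adding $A+D=\frac{x+a}{2x}\,h$ and $B+C=\frac{x-a}{2x}\,(u-h)$, we find
\begin{gather}\label{S}
S=\frac{u}{2}+\frac{aw}{2x(2x+1)}.
\end{gather}
Clearly $\cD_01=0$. Since $A-(2x+1)D=\frac{x-a}{2x}\,h$, we also have, by~\eqref{hpm},
\begin{gather}\label{base}
\cD_0(x-a)=A-(2x+1)D-B-2xC=\frac{x-a}{2x}\left[h(x)-h(-x)-\frac{2xw}{4x^2-1}\right]=0 .
\end{gather}

Now fix $\epsilon=\pm1$, set $\beta=\epsilon a$, and let $f\in V_\epsilon$. The definition of
$V_\epsilon$ gives
\begin{gather}\label{refl}
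(x+\beta)f(-x)=\epsilon(x+a)f(x),\qquad (x-a)f(-x)=\epsilon(x-\beta)f(x).
\end{gather}
Consider the combination
\begin{gather*}
E=\cD_0\big[(x^2-a^2)f\big]-2(x+\beta)\,\cD_0\big[(x-\beta)f\big]+(x^2-a^2-1-2\beta)\,\cD_0f .
\end{gather*}
The function $\cD_0f$ is a sum of five terms, involving $f(y)$ for $y=x+1$, $-x-1$, $x-1$, $-x$
and~$x$. In $E$, the term involving $f(y)$ is multiplied by
\begin{gather*}
y^2-a^2-2(x+\beta)(y-\beta)+x^2-a^2-1-2\beta=(y-x+1)(y-x-1-2\beta).
\end{gather*}
This factor vanishes for $y=x-1$, and we are left with
\begin{align*}
E={}&-4\beta A\,f(x+1)+4x(x+1+\beta)D\,f(-x-1)\\
&+(2x-1)(2x+1+2\beta)C\,f(-x)+(1+2\beta)S\,f(x).
\end{align*}
The two terms on the first line cancel, by the first relation in~\eqref{refl} taken at $x+1$ and
because $x(x+1+a)D=aA$. On the second line we use \eqref{ABCD}, \eqref{S} and the second relation
in~\eqref{refl}:
\begin{gather}\label{E}
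E=\left[\frac{(1+2\beta)u}{2}
+\epsilon w\,\frac{(x-\beta)(2x+1+2\beta)+\beta(1+2\beta)}{2x(2x+1)}\right]f
=\frac{(1+2\beta)u+\epsilon w}{2}\,f .
\end{gather}
We have arrived at the following result.

\begin{proposition}\label{prop2}
For $\epsilon=\pm1$, $\beta=\epsilon a$ and $f\in V_\epsilon$, one has
\begin{multline}\label{key}
\cD_0\big[(x^2-a^2)f\big]-2(x+\beta)\,\cD_0\big[(x-\beta)f\big]+(x^2-a^2-1-2\beta)\,\cD_0f\\
=\big[\mu_\epsilon(x^2-a^2)+\nu_\epsilon\big]f,
\end{multline}
where $\mu_+=g+2$, $\mu_-=-g-1$, $\nu_+=p(a)$ and $\nu_-=u(a)-p(a)$.
\end{proposition}

\begin{proof}
The factor multiplying $f$ in~\eqref{E} is an even polynomial of degree at most two. The
coefficient of $x^2$ in $w$ is $2(b+c+d)-1$, so that in this factor it is
$\frac12+\epsilon(g+\frac32)=\mu_\epsilon$. The value of the factor at $x=a$ is
$\epsilon p(a)+\frac{1-\epsilon}{2}u(a)=\nu_\epsilon$.
\end{proof}

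\section{Bispectrality of the CBI polynomials}\label{sec4}

In this section we show by induction that $\cD_0I_m=\Lambda_mI_m$, where, for all integers $n$,
\begin{gather*}
\Lambda_{2n}=n(n+g+1),\qquad \Lambda_{2n+1}=n(n+g+2).
\end{gather*}
Throughout, $\epsilon=(-1)^m$ and $\beta=\epsilon a$. From $\Lambda_{2n+1}-\Lambda_{2n}=n$ and
$\Lambda_{2n+2}-\Lambda_{2n+1}=n+g+2$ we get
\begin{gather}\label{Lam}
\Lambda_{m+2}-\Lambda_m=m+g+2,\qquad
\Lambda_{m\pm2}-2\Lambda_{m\pm1}+\Lambda_m=\mu_\epsilon .
\end{gather}

We first establish that, for $m\ge0$, the recurrence coefficients obey
\begin{gather}\label{scalar}
(m+g)\tau_m-(m+g+2)\tau_{m+1}=(1+2\beta)\Lambda_m+\nu_\epsilon .
\end{gather}
Let $k=g+1$ if $m=2n$ and $k=g+2$ if $m=2n+1$. In both cases $\Lambda_m=n(n+k)$, and
by~\eqref{tau} the left-hand side of~\eqref{scalar} is $\epsilon\Delta$, where
\begin{gather*}
\Delta=\frac{F(n)-F(-n-k)}{2n+k}
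\end{gather*}
is the divided difference of $F$ at the points $n$ and $-n-k$. These points have sum $-k$ and
product~$-\Lambda_m$. The divided differences of $t^4$ and $t^3$ are therefore $-k^3-2k\Lambda_m$
and $k^2+\Lambda_m$, while those of lower powers do not depend on~$n$. As
$F(t)=t^4+(2g+2a+3)t^3+\cdots$, it follows that
\begin{gather*}
\Delta=(2a+\epsilon)\Lambda_m+\Delta_0,\qquad \Delta_0=\frac{F(0)-F(-k)}{k},
\end{gather*}
the constant being found by setting $n=0$. For even $m$, $F(-k)=0$ and $\Delta_0=p(a)$. For odd
$m$,
\begin{gather*}
\Delta_0=p(a)-\frac{p(a)-p(a-k)}{k}=p(a)-u(a),
\end{gather*}
because $k-a=b+c+d$ and $p(x)-(x+b+c+d)u(x)$ is a constant. Thus
$\epsilon\Delta_0=\nu_\epsilon$ in both cases, which proves~\eqref{scalar}.

We now carry out the induction. Since $\Lambda_0=\Lambda_1=0$, the equation
$\cD_0I_m=\Lambda_mI_m$ holds for $I_0=1$ and, by~\eqref{base}, for $I_1=x-a$. Suppose that it
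holds in all degrees up to $m+1$. Using~\eqref{rec}, put
\begin{gather*}
X=(x+\beta)I_{m+1}=I_{m+2}+\tau_{m+1}I_m,\qquad
Y=\tau_m(x+\beta)I_{m-1}=\tau_m(I_m+\tau_{m-1}I_{m-2}),
\end{gather*}
with $Y=0$ when $m=0$. From $(x-\beta)I_m=I_{m+1}+\tau_mI_{m-1}$ we obtain
\begin{gather*}
(x^2-a^2)I_m=X+Y,\qquad
(x+\beta)\,\cD_0\big[(x-\beta)I_m\big]=\Lambda_{m+1}X+\Lambda_{m-1}Y .
\end{gather*}
In view of the second relation in~\eqref{Lam}, the identity~\eqref{key} with $f=I_m$ becomes
\begin{gather*}
(\cD_0-\Lambda_{m+2})X+(\cD_0-\Lambda_{m-2})Y=\big[(1+2\beta)\Lambda_m+\nu_\epsilon\big]I_m .
\end{gather*}
By the induction hypothesis and the first relation in~\eqref{Lam}, the left-hand side equals
\begin{gather*}
(\cD_0-\Lambda_{m+2})I_{m+2}+\big[(m+g)\tau_m-(m+g+2)\tau_{m+1}\big]I_m .
\end{gather*}
The two brackets are equal by~\eqref{scalar}. Hence $\cD_0I_{m+2}=\Lambda_{m+2}I_{m+2}$, and the
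induction is complete. We can now state the theorem of~\cite[Section~4]{GVZ}.

\begin{theorem}\label{thm}
For every $\alpha\in\mathbb{C}$, the monic complementary Bannai--Ito polynomials are eigenfunctions
of the operator~\eqref{Dalpha}:
\begin{gather*}
\cD_\alpha I_m(x)=\Lambda_m^{(\alpha)}I_m(x),\qquad
\Lambda_{2n}^{(\alpha)}=n^2+(g+1)n,\qquad
\Lambda_{2n+1}^{(\alpha)}=n^2+(g+2)n+\alpha .
\end{gather*}
\end{theorem}

\begin{proof}
The case $\alpha=0$ has just been proved. Since $I_m\in V_\epsilon$, the second relation
in~\eqref{refl} gives $\cU I_m=\frac{1-\epsilon}{2}I_m$. Adding $\alpha\,\cU$ therefore leaves the
eigenvalues of even index unchanged and adds $\alpha$ to those of odd index.
\end{proof}

The equation for $I_m$ was derived from $\tau_1,\dots,\tau_{m-1}$ only. If $g$ is a negative
integer, these coefficients are defined for $m<-g$, and the proof applies unchanged in that range.
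We never divided by a $\tau_m$, so the truncated families, for which some $\tau_{N+1}$ vanishes,
are covered as well.

\section{Conclusion}

We have derived the eigenvalue equation of the CBI polynomials from their recurrence relation by
means of the two identities \eqref{key} and~\eqref{scalar}. The induction also gives a converse.
Polynomials defined by~\eqref{rec} with arbitrary coefficients $\tau_1,\tau_2,\dots$ satisfy
$\cD_0I_m=\Lambda_mI_m$ for all $m$ only if \eqref{scalar} holds for all~$m$.

Two remarks, neither of which was used above, place the argument with respect to earlier work.
First, let $K_1=\cD_0$, $K_2=x$ and $K_3=[K_1,K_2]$, and let $P=\Id-2\,\cU$, which acts on
$V_\epsilon$ as multiplication by~$\epsilon$. The two cases of Proposition~\ref{prop2} combine into
\begin{gather*}
[K_3,K_2]=K_1+2a(K_1+K_3)P+\tfrac12u+\big(au+\tfrac12w\big)P .
\end{gather*}
This is the last defining relation of the CBI algebra of~\cite[Section~5]{GVZ}, for $\alpha=0$.
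The other quadratic relation of that algebra and its Casimir operator are not needed for
bispectrality. Second, for an even polynomial $f$, the formulas~\eqref{ABCD} give
\begin{gather*}
\cD_0f=\frac{(x+a)p(x)}{2x(2x+1)}\big[f(x+1)-f(x)\big]
+\frac{(a-x)p(-x)}{2x(2x-1)}\big[f(x-1)-f(x)\big].
\end{gather*}
Up to the change of variable $x\mapsto ix$, this is the Wilson operator with parameters
$a$, $b$, $c$, $d$~\cite[Section~9.1]{KLS}. The difference equation of the Wilson polynomials is
thus a by-product of the proof.

It would be of interest to see whether the other $-1$ families whose equations were found by
limiting procedures can be treated by the same induction.

\end{document}
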